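# A short proof of the Cascante–Ortega–Verbitsky theorems on Wolff potentials and trace inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascante, Ortega and Verbitsky proved Wolff's inequality for arbitrary dyadic kernels and measures. They used it to characterize two weight $L^p$–$L^q$ trace inequalities, $1\le q<p$, for dyadic and radial kernels. We give short proofs of all three of their main theorems. The hard half of Wolff's inequality follows from one selection of maximal cubes, for all exponents at once. The radial theorem follows from the dyadic one by pointwise comparisons. Apart from Hölder's inequality and $L^p$ duality, we use only the maximal theorem.

## 1. Results and background

Throughout, $1\le q<p<\infty$, primes denote conjugate exponents, and
$$\theta=\frac{q(p-1)}{p-q},\qquad\text{so that}\qquad \theta'=\frac{q'}{p'} .$$
The measures $\sigma,\mu,\nu$ are locally finite positive Borel measures on $\mathbb R^n$. All kernels are nonnegative, so we consider only nonnegative functions. Quantities may be infinite. We put $0\cdot\infty=0$, and a quotient by the measure of a null set is $0$. For an operator $T$ acting on measures, $\|T\|\in[0,\infty]$ is the least constant in the **trace inequality**
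$$\|T(f\sigma)\|_{L^q(\mu)}\le \|T\|\,\|f\|_{L^p(\sigma)} .$$

### Dyadic kernels

A dyadic lattice $\mathcal D$ is a union of partitions $\mathcal D_j$, $j\in\mathbb Z$, of $\mathbb R^n$ into half-open cubes $Q$ of side $\ell_Q=2^j$, where $\mathcal D_j$ refines $\mathcal D_{j+1}$. For $K:\mathcal D\to[0,\infty)$, put
$$T_K\nu=\sum_Q K(Q)\nu(Q)\chi_Q,\qquad \overline K_Q=\frac1{\sigma(Q)}\sum_{R\subseteq Q}K(R)\sigma(R)\chi_R .$$
The Wolff potential is
$$W_K\nu=\sum_Q K(Q)\sigma(Q)\,m_Q(\nu)^{p'-1}\chi_Q,\qquad m_Q(\nu)=\int_Q\overline K_Q\,d\nu .$$
Condition **DLBO** says that $\sup_Q\overline K_Q\le A\inf_Q\overline K_Q$ for all $Q\in\mathcal D$.

**Theorem A.** *For all $K$, $\sigma$ and $\nu$,*
$$\frac1e\int W_K\nu\,d\nu\;\le\;\int (T_K\nu)^{p'}d\sigma\;\le\;(p')^{p'+1}\int W_K\nu\,d\nu .$$

**Theorem B.** *We always have $\|W_K\mu\|_{L^\theta(\mu)}\lesssim\|T_K\|^{p'}$. If $q=1$ or DLBO holds, then also $\|T_K\|^{p'}\lesssim\|W_K\mu\|_{L^\theta(\mu)}$. The constants depend only on $p$, $q$ and, where DLBO is used, $A$.*

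### Radial kernels

Let $k:(0,\infty)\to[0,\infty)$ be nonincreasing. Let $\sigma$ be doubling, that is, $0<\sigma(B(x,2r))\le D\,\sigma(B(x,r))$ for all open balls $B(x,r)$. Put
$$T_k\nu(x)=\int k(|x-y|)\,d\nu(y),\qquad d\rho_x(r)=k(r)\,\sigma(B(x,r))\,\frac{dr}r,\qquad \overline k_r(x)=\frac{\rho_x((0,r])}{\sigma(B(x,r))} .$$
The Wolff potential is
$$W_k\mu(x)=\int_0^\infty m(x,r)^{p'-1}\,d\rho_x(r),\qquad m(x,r)=\int_{B(x,r)}\overline k_r\,d\mu .$$
Condition **LBO** says that $\sup_{B(x,r)}\overline k_r\le A\inf_{B(x,r)}\overline k_r$ for all $x$ and $r$.

**Theorem C.** *For such $k$ and $\sigma$ we always have $\|W_k\mu\|_{L^\theta(\mu)}\lesssim\|T_k\|^{p'}$. If $q=1$ or LBO holds, then also $\|T_k\|^{p'}\lesssim\|W_k\mu\|_{L^\theta(\mu)}$. The constants depend only on $n,p,q,D$ and, where LBO is used, $A$.*

These statements contain Theorems A, B and C of Cascante, Ortega and Verbitsky [3] in full.

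### Previous proofs

For Riesz kernels and Lebesgue measure $\sigma$, Wolff's inequality is from [7], and the trace theorem for $1<q<p$ is from [2]. For Riesz-type kernels there are several other proofs of Wolff's inequality, including the good-$\lambda$ argument of Muckenhoupt and Wheeden [9] and a probabilistic argument on trees [1].

For general kernels and measures, the standard proof of Theorem A is that of [3, Proposition 2.2]. It starts with summation by parts, treats $p'\le2$ separately, and then inducts on $\lceil p'\rceil$. Each inductive step uses two Hölder inequalities and an absorption. This proposition was extended to filtered spaces in [13] and is quoted as a basic lemma in later work such as [5, 6]. Without DLBO, the dyadic trace inequality for $1<q<p$ is characterized by a pair of potential conditions [12]; see also [5].

The proof of Theorem C in [3] first establishes a continuous Wolff inequality. It averages both truncated operators and truncated potentials over translations of the lattice. It also needs a separate lower bound for the continuous energy, and two lemmas that remove dilations from $k$. A second proof of Theorems B and C under DLBO and LBO is given in [4]. That proof also covers $0<q<1$, which we do not treat. It relies on the Wolff inequalities of [3] and on complex interpolation of discrete Littlewood–Paley spaces.

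### What is new

1. **The proof of Theorem A.** Lemma 1 below replaces the summation by parts, the case distinction, the induction and the absorption. Its proof is the textbook level-set proof of the Carleson embedding theorem, with one change: at level $t$ we keep only the cubes whose Carleson ratio is at most $t^{p-1}$. Duality against maximal functions is familiar in this subject [6, 14], but to my knowledge this derivation of Wolff's inequality is new.

2. **The proof of Theorem C.** We compare $T_k$ directly with a dyadic operator, on any one lattice and with any dilation of $k$. Theorem C then follows from Theorem B. None of the intermediate results listed above is needed.

3. **Slightly stronger conclusions.** The constants in Theorem A are explicit. LBO, assumed for the radial theorems in [3, 4], is not needed for the necessity part of Theorem C or for the continuous Wolff inequality.

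The passage from Theorem A to Theorem B was already short, and I claim no novelty for it. Other borrowed ideas are credited where they are used.

### The maximal theorem

Write $\langle f\rangle_E^\sigma=\sigma(E)^{-1}\int_Ef\,d\sigma$. We use two standard facts, valid for $1<s<\infty$.

* For any $\sigma$, the dyadic maximal function $M_\sigma f=\sup_{Q\in\mathcal D}\langle f\rangle^\sigma_Q\chi_Q$ satisfies Doob's inequality $\|M_\sigma f\|_{L^s(\sigma)}\le s'\|f\|_{L^s(\sigma)}$.
* For doubling $\sigma$, the maximal function $Mf=\sup_B\langle f\rangle_B^\sigma\chi_B$ over all balls is bounded on $L^s(\sigma)$, with a bound depending only on $s$ and $D$ [11, Chapter I].

## 2. Proof of Theorem A

**Lemma 1.** *Let $\lambda_Q\ge0$ for $Q\in\mathcal D$, and put $m_Q=\sigma(Q)^{-1}\sum_{R\subseteq Q}\lambda_R$. Then, for $0\le f\in L^p(\sigma)$,*
$$\sum_Q\lambda_Q\langle f\rangle_Q^\sigma\;\le\;\sum_Q\lambda_Q\,m_Q^{p'-1}+\frac1p\int (M_\sigma f)^p\,d\sigma .$$

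*Proof.* It suffices to bound the sum over a finite family $\mathcal F\subset\mathcal D$. For $t>0$ let
$$\mathcal F_t=\{Q\in\mathcal F:\ m_Q^{p'-1}\le t<\langle f\rangle^\sigma_Q\}.$$
The maximal cubes $P$ of $\mathcal F_t$ are disjoint, lie in $\{M_\sigma f>t\}$, and satisfy $m_P\le t^{p-1}$. Hence
$$\sum_{Q\in\mathcal F_t}\lambda_Q\le\sum_Pm_P\,\sigma(P)\le t^{p-1}\sigma(\{M_\sigma f>t\}).$$
Integrating over $t>0$ gives
$$\sum_{Q\in\mathcal F}\lambda_Q\big(\langle f\rangle_Q^\sigma-m_Q^{p'-1}\big)_+\le\frac1p\int (M_\sigma f)^p\,d\sigma.\qquad\blacksquare$$

To prove Theorem A, take $\lambda_Q=K(Q)\sigma(Q)\nu(Q)$ and $F=T_K\nu$. By the definitions, $m_Q=m_Q(\nu)$ and
$$\int Ff\,d\sigma=\sum_Q\lambda_Q\langle f\rangle_Q^\sigma,\qquad J(\nu):=\int W_K\nu\,d\nu=\sum_Q\lambda_Q\,m_Q^{p'-1}.\tag{1}$$

*Upper bound.* Assume $J(\nu)<\infty$, and let $a>0$ satisfy $a^p>p'J(\nu)$. If $\|f\|_{L^p(\sigma)}\le a/p'$, then Lemma 1 and Doob's inequality give
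$$\int Ff\,d\sigma\le \frac{a^p}{p'}+\frac{a^p}p=a^p .$$
By duality $\|F\|_{L^{p'}(\sigma)}\le p'a^{p-1}$, that is, $\int F^{p'}d\sigma\le(p')^{p'}a^p$. Now let $a^p\downarrow p'J(\nu)$.

*Lower bound.* On $Q$ we have $m_Q\le\langle F\rangle_Q^\sigma\le M_\sigma F$. By the inequalities of Hölder and Doob,
$$J(\nu)\le\int F\,(M_\sigma F)^{p'-1}d\sigma\le p^{p'-1}\int F^{p'}d\sigma .$$
Finally, $p^{p'-1}=p^{1/(p-1)}\le e$. $\blacksquare$

## 3. Proof of Theorem B

By symmetry, $\int T_K(f\sigma)\,g\,d\mu=\int T_K(g\mu)\,f\,d\sigma$. If $q=1$, then $\theta=1$ and $\|T_K\|=\|T_K\mu\|_{L^{p'}(\sigma)}$, so Theorem B is Theorem A.

Let $q>1$. By duality and Theorem A,
$$\|T_K\|^{p'}\simeq S:=\sup\{J(g\mu):\|g\|_{L^{q'}(\mu)}\le1\}.$$
Note that $J(g\mu)$ is homogeneous of degree $p'$ in $g$, and that $\|g\|_{L^{q'}(\mu)}^{p'}=\|g^{p'}\|_{L^{\theta'}(\mu)}$. Put $w_Q=K(Q)\sigma(Q)\mu(Q)m_Q(\mu)^{p'-1}$.

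*Necessity* (as in [3]). Given $h\in L^{\theta'}(\mu)$, take $g=(M_\mu h)^{1/p'}$. Then $g\ge(\langle h\rangle_Q^\mu)^{1/p'}$ on $Q$, so (1) gives
$$\int h\,W_K\mu\,d\mu=\sum_Qw_Q\langle h\rangle^\mu_Q\le J(g\mu)\le S\,\|M_\mu h\|_{L^{\theta'}(\mu)}\le\theta S\,\|h\|_{L^{\theta'}(\mu)} .$$
Thus $\|W_K\mu\|_{L^\theta(\mu)}\le\theta S$.

*Sufficiency.* DLBO gives $m_Q(g\mu)\le A\langle g\rangle_Q^\mu\, m_Q(\mu)$. By (1) and Jensen's inequality,
$$J(g\mu)\le A^{p'-1}\sum_Qw_Q\big(\langle g\rangle_Q^\mu\big)^{p'}\le A^{p'-1}\int g^{p'}\,W_K\mu\,d\mu .$$
(This is a dual form of a weighted inequality in [4, §2].) Hölder's inequality now gives $S\le A^{p'-1}\|W_K\mu\|_{L^\theta(\mu)}$. $\blacksquare$

## 4. Proof of Theorem C

By doubling, a Borel set that lies in $B(x,C\ell)$ and contains a ball of radius $\ell/C$ has measure comparable to $\sigma(B(x,\ell))$, with constants depending on $C$ and $D$. In particular, the disjoint annuli $\{y:2^{-j-1}<|x-y|\le2^{-j}\}$, $j\ge0$, each have measure $\gtrsim\sigma(\{x\})$. So $\sigma$ has no atoms, and the value assigned to $k(0)$ is irrelevant.

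In Steps 1 and 2, $\mathcal D$ is any dyadic lattice, $c>0$ is arbitrary, and constants may depend on $c$. Put
$$K(Q)=k(c\ell_Q),\qquad I_Q^-=(c\ell_Q/2,\;c\ell_Q],\qquad I_Q^+=(c\ell_Q,\;2c\ell_Q].$$
As $Q$ runs over the cubes containing a given point, each of the families $(I_Q^-)$ and $(I_Q^+)$ partitions $(0,\infty)$. Since $k$ is nonincreasing,
$$k\le K(Q)\ \text{ on }I_Q^+,\qquad k\ge K(Q)\ \text{ on }I_Q^- .\tag{2}$$

**Step 1: $\|T_k\|\simeq\|T_K\|$.** We adapt the device used in [4, Lemma 3.2] to compare $k$ with its dilates.

Fix $x$. For $Q\ni x$ let $S_Q^\pm=\{y:|x-y|\in I_Q^\pm\}$. The three sets $Q$, $S_Q^+$, $S_Q^-$ lie in $B=B(x,(2c+\sqrt n)\ell_Q)$, and each has measure comparable to $\sigma(B)$. So if $E$ and $E'$ are any two of them,
$$\int_Ef\,d\sigma\le\sigma(B)\inf_BMf\lesssim\int_{E'}Mf\,d\sigma .$$
Together with (2), this gives
$$T_k(f\sigma)(x)\le\sum_{Q\ni x}K(Q)\int_{S_Q^+}f\,d\sigma\lesssim T_K\big((Mf)\sigma\big)(x),$$
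$$T_K(f\sigma)(x)\lesssim\sum_{Q\ni x}K(Q)\int_{S_Q^-}Mf\,d\sigma\le T_k\big((Mf)\sigma\big)(x).$$
The claim follows because $M$ is bounded on $L^p(\sigma)$.

**Step 2: the averaged kernels are comparable.** By (2) and doubling,
$$\rho_y(I_Q^+)\lesssim K(Q)\sigma(Q)\lesssim\rho_y(I_Q^-)\qquad(y\in Q).\tag{3}$$
Summing (3) over the subcubes of $Q$ that contain $y$, we get
$$\rho_y((0,2c\ell_Q])\lesssim\sigma(Q)\,\overline K_Q(y)\lesssim\rho_y((0,c\ell_Q]).$$
Also $\rho_y((0,2r])\le D\,\rho_y((0,r])$, by a change of variable and the inequality $k(2t)\sigma(B(y,2t))\le D\,k(t)\sigma(B(y,t))$. Dividing by $\sigma(Q)\simeq\sigma(B(y,r))$, we conclude that
$$\overline K_Q(y)\simeq\overline k_r(y)\qquad(y\in Q,\ \ r\in I_Q^-\cup I_Q^+).\tag{4}$$

**Step 3: sufficiency.** Take the standard lattice and $c=2\sqrt n$. If $x\in Q$ and $r\in I_Q^-$, then $Q\subset B(x,r)$. So (4) shows that LBO implies DLBO. With or without LBO, it also shows that $m_Q(\mu)\lesssim m(x,r)$. By (3),
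$$W_K\mu(x)\lesssim\sum_{Q\ni x}\int_{I_Q^-}m(x,r)^{p'-1}d\rho_x(r)=W_k\mu(x).$$
If $q=1$ or LBO holds, Step 1 and Theorem B therefore give
$$\|T_k\|^{p'}\simeq\|T_K\|^{p'}\lesssim\|W_K\mu\|_{L^\theta(\mu)}\lesssim\|W_k\mu\|_{L^\theta(\mu)} .$$

**Step 4: necessity.** We use the classical one-third trick; see [10] for its history and [8] for its use with potential operators. For $\alpha\in\{0,\frac13\}^n$ let
$$\mathcal D^\alpha=\big\{2^j\big([0,1)^n+z+(-1)^j\alpha\big):\ j\in\mathbb Z,\ z\in\mathbb Z^n\big\}.$$
These are dyadic lattices because $3\alpha\in\mathbb Z^n$.

For every $x$ and $j$, the ball $B(x,2^j/6)$ lies in a cube $Q_j$ of side $2^j$ from one of these lattices. Indeed, in each coordinate the endpoints of the two grids of side $2^j$ are at least $2^j/3$ apart. So an open interval of length $2^j/3$ misses all the endpoints of one of the two grids.

Take $c=1/12$, and let $K_\alpha(Q)=k(\ell_Q/12)$ for $Q\in\mathcal D^\alpha$. For $r\in I_{Q_j}^+=(2^j/12,\,2^j/6]$ we have $B(x,r)\subset Q_j$. Hence $m(x,r)\lesssim m_{Q_j}(\mu)$, by (4) applied in the lattice of $Q_j$. By (3),
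$$W_k\mu(x)=\sum_j\int_{I^+_{Q_j}}m(x,r)^{p'-1}d\rho_x(r)\lesssim\sum_jk(2^j/12)\,\sigma(Q_j)\,m_{Q_j}(\mu)^{p'-1}\le\sum_\alpha W_{K_\alpha}\mu(x).$$
Theorem B and Step 1, applied to each of the $2^n$ lattices, give
$$\|W_k\mu\|_{L^\theta(\mu)}\lesssim\sum_\alpha\|T_{K_\alpha}\|^{p'}\simeq\|T_k\|^{p'}.\qquad\blacksquare$$

## 5. Complements

These remarks are not used above.

**The continuous Wolff inequality.** For $q=1$ we have $\|T_k\|=\|T_k\mu\|_{L^{p'}(\sigma)}$. So Theorem C gives
$$\int(T_k\mu)^{p'}d\sigma\simeq\int W_k\mu\,d\mu$$
for every nonincreasing $k$ and every doubling $\sigma$. In [3, §3] this is proved under LBO.

**The maximal form of Theorem A.** Theorem 2.1 of [3] also states that $F=T_K\nu$ and $m^*=\sup_Qm_Q(\nu)\chi_Q$ have comparable norms in $L^{p'}(\sigma)$. One direction follows from $m^*\le M_\sigma F$. For the other, Theorem A gives
$$\|F\|_{p'}^{p'}\lesssim J(\nu)\le\int F\,(m^*)^{p'-1}d\sigma\le\|F\|_{p'}\|m^*\|_{p'}^{p'-1}.$$
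This proves the claim for finitely supported $K$, and monotone convergence gives the general case.

**The size of the constant.** Let $\sigma$ be Lebesgue measure on $\mathbb R$ and $\nu=\delta_0$. Let $K=1$ on the intervals $[0,2^{-j})$, $j\ge0$, and $K=0$ otherwise. Then $m_Q(\nu)=2$ on these intervals, so $J(\nu)=2^{p'}$. On the other hand, $T_K\nu\ge p'$ on $[0,2^{-p'})$. Thus the constant $(p')^{p'+1}$ in Theorem A cannot be replaced by anything smaller than $(p'/4)^{p'}$.
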